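\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\e{\mathfrak{e}}\def\so{\mathfrak{so}}\def\X{\mathfrak{X}}
\def\G{\mathcal{G}}\def\W{\mathcal{W}}\def\bG{\mathbf{G}}\def\one{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cent}{Cent}\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Diag}{Diag}\DeclareMathOperator{\Lie}{Lie}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}
\def\Sp{\mathrm{Sp}}\def\SO{\mathrm{SO}}\def\Spin{\mathrm{Spin}}

\title{Weyl groups of all the gradings on $\e_6$, $\e_7$ and $\e_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

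\begin{abstract}
We determine the Weyl group of every abelian group grading on $\e_6$, $\e_7$ and $\e_8$ over an algebraically closed field of any characteristic, and we classify these gradings up to isomorphism.
\end{abstract}

\maketitle

\noindent{\bf MSC2020 Subject Classification:} 17B25, 17B70, 20G41.

\section{Introduction}

The Weyl group of a semisimple Lie algebra records the symmetries of its root space decomposition. Patera and Zassenhaus \cite{PZ} attached a similar finite group to any grading, by replacing the maximal torus with the diagonalizable group of automorphisms that produces the grading. These groups are also the key to deciding when two gradings are isomorphic.

For fine gradings, Elduque and Kochetov computed them for the octonions, the Albert algebra and the classical Lie algebras (see \cite{EK}). In characteristic zero, Aranda, Draper and Guido \cite{ADG} treated six of the fourteen fine gradings on $\e_6$ found in \cite{DV}. Yu \cite{YuE} classified, in the compact groups of type $E$, the closed abelian subgroups having the same dimension as their centralizer, and described the Weyl groups of the maximal ones and of some others. This covers the fourteen fine gradings on each of $\e_6$, $\e_7$ and $\e_8$ in characteristic zero.

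Fine gradings are not enough for the isomorphism problem. By \cite{EKaf}, one needs the Weyl groups of all the \emph{almost fine} gradings, with their action on the grading groups. Draper, Elduque and Kochetov \cite{DEK} carried this out for the special pure gradings, and stated that the general problem remains open in types $E_6$, $E_7$ and $E_8$, even in characteristic zero. In arbitrary characteristic, the gradings by cyclic groups were classified by Kochetov and Yadav \cite{KY}.

Here we solve the problem for the three algebras, in every characteristic. The answer is governed by twenty abelian subgroups of the complex group $E_8$. We prove that \emph{the Weyl group of each of them consists of all its automorphisms that preserve the adjoint character and an invariant $\omega$ of commuting triples}. The Weyl groups for $\e_7$ and $\e_6$ are induced by the stabilizers of certain subgroups of order $2$, $3$ or $4$. From these we obtain the Weyl group of an arbitrary grading, the isomorphism classes of $G$-gradings for every abelian group $G$, and the fine gradings in positive characteristic. We also correct one of the six groups in \cite{ADG} and answer negatively the conjecture stated there (Remark~\ref{r:ADG}).

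Several ingredients come from earlier work. The classification of the subgroups over $\C$ is Yu's; we derive it again because our proofs need particular normal forms. The reduction to Levi subgroups and to centralizers of elements follows \cite{YuS,YuE}, and the finite maximal subgroups of $E_8$ are also constructed in \cite{DE}. The invariant $\omega$ is due to Borel, Friedman and Morgan \cite{BFM}.

Section~2 reduces the problem to a finite one over $\C$. Section~3 collects the models, including the passage from $\e_8$ to $\e_7$ and $\e_6$. Section~4 describes the twenty subgroups. The Weyl groups are computed in Section~5, and the results are gathered in Theorem~\ref{main}.

\section{Basics on gradings and quasitori}

Let $\F$ be an algebraically closed field of characteristic $p\ge0$, and $L$ the simple Lie algebra of type $E_6$, $E_7$ or $E_8$ over $\F$ (the Chevalley algebra modulo its center). Let $\bG$ be the adjoint Chevalley group scheme over $\Z$, extended by the diagram automorphisms. The automorphism group scheme of $L$ is $\bG_\F$ (\cite{St,KY}).

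For a finitely generated abelian group $U$, let $D(U)$ be the diagonalizable group scheme with character group $U$. The $U$-gradings on $L$ are the homomorphisms $D(U)\to\bG_\F$, and isomorphism of gradings is conjugation \cite[\S1.4]{EK}. A homomorphism $\alpha\colon U\to G$ turns a $U$-grading $\Gamma$ into a $G$-grading ${}^\alpha\Gamma$.

A \emph{quasitorus} is a diagonalizable subgroup scheme $Q$ of $\bG_\F$. It produces a grading $\Gamma_Q$ by its character group $\X(Q)$. Its \emph{Weyl group} is $\W(Q)=\Norm(Q)/\Cent(Q)$, which acts faithfully on $Q$ and on $\X(Q)$. The Weyl group $\W(\Gamma)$ of a grading is that of the quasitorus $\Diag(\Gamma)$ of automorphisms that are scalar on each component. The character group of $\Diag(\Gamma)$ is the universal group of $\Gamma$, and fine gradings correspond to maximal quasitori.

\begin{defi}[\cite{YuE}]
$Q$ is a \emph{$(*)$-quasitorus} if $\dim\Cent(Q)=\dim Q$.
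\end{defi}

Centralizers of quasitori are smooth, with reductive identity component \cite[A.8]{CGP}. So, for a $(*)$-quasitorus, $\Cent(Q)^\circ=Q^\circ$ is a torus, and $\X(Q)$ has no $p$-torsion. (For $p=0$ this last condition is void.) The next result is a variant of the reduction in \cite{EKaf}.

\begin{prop}\label{p:red}
Every grading on $L$ by an abelian group $G$ is isomorphic to ${}^\alpha\Gamma_Q$, where $Q$ is a $(*)$-quasitorus and $\alpha\colon\X(Q)\to G$ is injective on the torsion subgroup. The conjugacy class of $Q$ is unique and, once $Q$ is fixed, $\alpha$ is unique up to $\W(Q)$. If $G$ is the universal group of the grading, its Weyl group is the group induced on $G=\X(Q)/\ker\alpha$ by the stabilizer of $\ker\alpha$ in $\W(Q)$.
\end{prop}

\begin{proof}
We may assume that the support generates $G$, so that $D(G)$ is a quasitorus $R$. For a $(*)$-quasitorus $Q\supset R$, the restriction $\X(Q)\to G$ is injective on torsion if and only if $Q=RQ^\circ$. In that case $Q^\circ$ is a maximal torus of $\Cent(R)$. Conversely, if $T$ is a maximal torus of $\Cent(R)$, then $\Cent(RT)^\circ=T$, so $RT$ is a $(*)$-quasitorus. All the assertions now follow from the conjugacy of the maximal tori of $\Cent(R)$; for the last one, it gives $\Norm(R)=\Cent(R)\,(\Norm(R)\cap\Norm(Q))$.
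\end{proof}

For finite groups, comparisons of the following kind go back to Larsen \cite[Appendix]{GR}; see also \cite{KY}.

\begin{prop}\label{p:char}
If $U$ has no $p$-torsion, there is a bijection, natural in $U$, between the conjugacy classes of homomorphisms $D(U)\to\bG$ over $\F$ and over $\C$. It preserves the dimensions of the components of $\Lie\bG$. Hence the $(*)$-quasitori over $\F$ correspond to those over $\C$ without $p$-torsion in their character group, with the same Weyl groups and the same inclusions up to conjugation.
\end{prop}

\begin{proof}
By \cite[XI, 4.2, 5.1, 5.2]{SGA}, $\Hom(D(U),\bG)$ is a smooth $\Z$-scheme, the transporter between two homomorphisms is smooth, and the conjugacy classes are open in each geometric fiber. The last fact settles the case $p=0$. For $p>0$, Hensel's lemma lifts each class over $\F$ to a unique class over the Witt vectors of $\F$. This gives a natural map to the classes over an algebraic closure $K$ of their field of fractions, and it preserves dimensions. Below, $\mathcal O\subset K$ is a large enough finite extension of the Witt ring, with uniformizer $\pi$, and $\mathbf T$ is a split maximal torus of $\bG$.

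For injectivity, let $\rho,\rho'$ be defined over $\mathcal O$ and conjugate over $K$. By the Cartan decomposition we may assume $\rho'=\lambda(\pi)\rho\lambda(\pi)^{-1}$ for a cocharacter $\lambda$ of $\mathbf T$. In blocks relative to the weights of $\lambda$ on $\Lie\bG$, this reads $\rho'_{ij}=\pi^{i-j}\rho_{ij}$. So the reductions $\bar\rho$ and $\bar\rho'$ are block triangular in opposite directions, with equal diagonal blocks. The families $\lambda(t)\bar\rho\lambda(t)^{-1}$ and $\lambda(t)^{-1}\bar\rho'\lambda(t)$ thus have the same limit at $t=0$. Since classes are open, $\bar\rho$ and $\bar\rho'$ are conjugate.

For surjectivity, take $\rho$ over $K$. By \cite{BM} we may assume that its image normalizes $\mathbf T$. The identity component maps into $\mathbf T$, so this part is defined over $\mathcal O$. For $f$ in a finite complement, write $\rho(f)=t_fn_f$ with $t_f\in\mathbf T(K)$ and $n_f$ in the finite group $\Norm(\mathbf T)(\Z)$. Modulo torsion, $(t_f)$ is a cocycle of a finite group with values in a uniquely divisible group, hence a coboundary. After conjugating by $\mathbf T(K)$, every $t_f$ has finite order, and $\rho$ is defined over $\mathcal O$.

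Finally, the dimensions of the components tell whether $\rho$ is an embedding onto a $(*)$-quasitorus, and its Weyl group is the stabilizer in $\Aut(U)$ of the class of $\rho$.
\end{proof}

Until Theorem~\ref{main}, the ground field is $\C$.

\section{Models}

\subsection{The group $E_8$ and two invariants}\label{s:E8}

Let $\G=\Aut(\e_8)$, with adjoint character $\chi$, maximal torus $T_8$ and root lattice $\Lambda$, which we identify with the coroot lattice. Let $\theta$ be an involution inverting $T_8$. All the elements of $T_8\theta$ are conjugate under $T_8$.

Let $S$ be semisimple and simply connected. We call a finite abelian subgroup $B\le S$ \emph{isolated} if it contains the center $Z(S)$ and fixes no nonzero vector of $\Lie S$. The adjoint traces of its elements add up to zero. For $x\in B$, the group $\Cent_S(x)$ is connected by Steinberg's theorem, and its center centralizes $B$. So it is semisimple, and $x$ is conjugate to a vertex of the fundamental alcove. The nontrivial vertices of $\G$, named after their orders, are
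$$
\begin{array}{c|cccccccc}
x&2A&2B&3A&3B&4A&4B&5&6\\ \hline
\Cent(x)&E_7A_1&D_8&A_8&E_6A_2&A_7A_1&D_5A_3&A_4A_4&A_5A_2A_1\\
\chi(x)&24&-8&-4&5&-4&0&-2&-3
\end{array}
$$
The squares of $4A$ and $4B$ are $2A$ and $2B$, and the element of order $6$ has powers $2A$ and $3B$. For $\lambda\in\Lambda$, an involution $\lambda(-1)$ has type $2A$ if and only if $q(\lambda):=(\lambda,\lambda)/2$ is odd. An element $\lambda(e^{2\pi i/3})\ne1$ has type $3B$ if and only if $3$ divides $q(\lambda)$. The involution $\theta$ has type $2B$, and $\W(T_8)$ induces the full orthogonal group of $q$ on $T_8[2]=\Lambda/2\Lambda$.

\begin{lemma}[cf.\ \cite{YuS}]\label{l:levi}
Let $Q\le\G$ be a $(*)$-quasitorus, $T=Q^\circ$, and $S$ the derived group of the Levi subgroup $M=\Cent(T)$. Then $T=Z(M)$ and $Q=TB$, where $B=Q\cap S$ is isolated in $S$. Moreover, $S$ has no factor of type $A$.
\end{lemma}

\begin{proof}
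As $\G$ is adjoint, $Z(M)$ is connected. It centralizes $Q$, so it equals $T$, and $M=TS$. As $\G$ is simply connected, so is $S$. A finite abelian subgroup of $\SL_n$ always centralizes a maximal torus.
\end{proof}

\begin{defi}[{cf.\ \cite[\S11]{BFM}}]
Let $x,a,b\in\G$ be commuting semisimple elements. Conjugate them so that $x\in T_8$, and let $\Lambda_H$ be the span of the roots of $H=\Cent(x)$. The commutator of lifts of $a$ and $b$ to the universal cover of $H$ lies in $\pi_1(H)=\Lambda/\Lambda_H$, which is also the character group of $Z(H)$. We write $\omega(x,a,b)$ for its value at $x$.
\end{defi}

Both $\chi$ and $\omega$ are invariant under conjugation, so every Weyl group preserves them.

\subsection{Pauli models}\label{s:pauli}

We use the following facts \cite[Chapter~2]{EK}. A finite abelian subgroup of $\PGL_n$ without fixed vectors in $\mathfrak{sl}_n$ (a \emph{Pauli group}) has order $n^2$, is its own centralizer, and has nondegenerate commutator form. Every nondegenerate alternating form on a group $P$ of order $n^2$ comes from such an embedding, unique up to conjugation. All these forms on $P$ are isometric, and we write $\Sp(P)$ for the isometry group.

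Let $S\le\G$ be the simply connected subgroup of type $E_6$, $E_7$ or $E_8$ given by a subdiagram. Each row below describes a vertex $x$ of $S$, of order $m$ modulo $Z(S)$. Its centralizer is $H=(\prod\SL_{n_i})/K$, where $K=\{(t^{e_i})\mid t\in\mu_m\}$, and $Z(H)=\langle x\rangle Z(S)$.
$$
\begin{array}{cc|l|l|l}
S&m&(n_i)&(e_i)&P\\ \hline
E_6&3&(3,3,3)&(1,1,1)&\Z_3^2\\
E_7&2&(8)&(1)&\Z_2^6\\
E_7&4&(4,4,2)&(1,1,2)&\Z_4^2\\
E_8&3&(9)&(1)&\Z_3^4\\
E_8&4&(8,2)&(1,2)&\Z_4^2\times\Z_2^2\\
E_8&5&(5,5)&(1,2)&\Z_5^2\\
E_8&6&(6,3,2)&(1,2,3)&\Z_6^2
\end{array}
$$
For commuting semisimple $a,b\in H$, let $\beta(a,b)\in K\cong\mu_m$ be the commutator of their lifts. The group $K=\pi_1(H)$ is generated by the class of the deleted simple root, whose value at $x$ has order $m$. So $\omega(x,a,b)$ and $\beta(a,b)$ determine each other.

\begin{lemma}\label{l:pauli}
In each row there is an isolated subgroup $B=B(S,m)$ of $S$ containing $x$, unique up to conjugation in $H$. It satisfies $B/Z(H)\cong P$ and $B/Z(S)\cong\Z_m\times P$. Every isolated subgroup of $E_6$ or $E_7$ is conjugate to one of these.
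\end{lemma}

\begin{proof}
The image of $B$ in $\PGL_{n_i}$ is a Pauli group with form $\beta^{e_i}$. Hence the radical of $\beta$ is $Z(H)$, the exponent of $B/Z(H)$ divides $m$, and the radical of $\beta^{e_i}$ has index $n_i^2$. This forces $B/Z(H)\cong P$, and the facts above give existence and uniqueness. As all the elements of $B$ are vertices, $B/Z(S)$ has exponent $m$, so $\langle x\rangle$ gives a direct factor. (In the row $(E_7,2)$, an element of order $4$ would put $B$ in the row $(E_7,4)$, where the order is different.)

The other noncentral vertices of $E_6$ have type $A_5A_1$, with $m=2$. Those of $E_7$ have type $A_5A_2$, with $m=3$, or $D_6A_1$. The first two cannot lie in $B$, because a Pauli group of order $36$ does not have prime exponent. The last has adjoint trace $5>0$, so $B$ must contain a vertex from the table.
\end{proof}

We need some traces. Let $b\in B\setminus Z(H)$ be represented by $g$, or by $(g,h)$. In the row $(E_8,4)$, assume that $b$ has order $2$ in $P$, so that $h=\pm1$. The eigenvalues of $g$ are equidistributed on a coset of $\mu_2$ or $\mu_3$, which gives
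\begin{equation}\label{traces}
\begin{array}{c|c|c|c|c}
&\text{scalar }s&Y&\text{trace on }Y&\text{trace on }\Lie S\\ \hline
(E_7,2)&g^2\in\mu_4&\wedge^2\C^8&-4s&6s^2-1\\
(E_8,3)&g^3\in\mu_3&\wedge^3\C^9&3s&3(s+\bar s)-1\\
(E_8,4)&g^2h\in\mu_4&\wedge^2\C^8\otimes\C^2&-8s&2+6s^2-8(s+\bar s)
\end{array}
\end{equation}
Here $Y$ is an eigenspace of $x$, in the $56$-dimensional module $Y\oplus Y^*$ for $E_7$, and in $\e_8$ otherwise. On each coset $bZ(H)$, the scalar $s$ takes every value once.

\subsection{Models based on binary codes}\label{s:codes}

For an even subset (or word) $I\subset\{1,\dots,2n\}$, let $e_I\in\Spin_{2n}$ be the product of the corresponding orthonormal vectors. Then $e_Ie_J=(-1)^{|I\cap J|}e_Je_I$. All our codes $C$ are even and contain the full word $\one$. We put $\widehat C=\{\pm e_I\mid I\in C\}$.

A finite abelian subgroup of $\SO_{2n}$ has no fixed vector in $\so_{2n}=\wedge^2\C^{2n}$ if and only if it acts through $2n$ distinct characters of order at most $2$. So the isolated subgroups of $\Spin_{2n}$ are the $\widehat C$, with $C$ self-orthogonal and separating the coordinates. The normalizer of $\widehat C$ induces on it an extension of $\Aut(C)$ by the group of \emph{sign changes} $\Hom(C/\one,\pm1)$; the latter are the conjugations by the $e_J$.

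By \cite[\S2]{YuS}, $\Spin_{10}$ has no isolated subgroup, while $\Spin_8$, $\Spin_{12}$ and $\Spin_{14}$ have exactly one up to conjugation. They come from the first three of the following self-dual codes \cite{Pl}. The last is the only self-dual code of length $16$ and minimum weight $4$ that is not doubly even. A \emph{tetrad} is a word of weight $4$, and a \emph{triangle} is a set of three tetrads with zero sum.
$$
\begin{array}{c|ccccc}
C&e_8&d_{12}^+&(e_7^2)^+&e_8\oplus e_8&(d_8^2)^+\\ \hline
|\Aut(C)|&1344&23040&56448&2\cdot1344^2&73728\\
\text{tetrads}&14&15&14&28&12\\
\text{triangles}&28&20&14&56&8
\end{array}
$$
In each case $\Aut(C)$ is transitive on the tetrads and on the triangles.

\begin{lemma}\label{l:spin}
Let $\rho,\rho'$ be homomorphisms from a finite group to $\Spin_{2n}$ with the same character on $\C^{2n}$. Assume that $\rho$ has image $\widehat C$ for some code $C$, and that $\rho'(a)=\rho(a)$ whenever $\rho(a)$ is central. Then $\rho$ and $\rho'$ are conjugate in $\Spin_{2n}$.
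\end{lemma}

\begin{proof}
The two orthogonal representations are conjugate in $\mathrm O_{2n}$. After conjugating by an element of $\mathrm{Pin}_{2n}$ we have $\rho'=\varepsilon\rho$ for a sign character $\varepsilon$. It factors through $C$, so conjugation by some $e_J$, possibly with $J$ odd, removes it. The total conjugating element fixes $e_\one$, so it lies in $\Spin_{2n}$.
\end{proof}

The centralizer of an element of type $2B$ is a half-spin quotient of $\Spin_{16}$, and $\e_8$ is the sum of $\so_{16}$ and a half-spin module. If $I\neq\emptyset,\one$, then $e_I$ is conjugate to $-e_I$, so its half-spin trace vanishes and
\begin{equation}\label{word}
\chi(\pm e_I)=\tfrac12(16-2|I|)^2-8.
\end{equation}

\subsection{Models of $\e_7$ and $\e_6$ inside $\e_8$}

Let $(E,m)$ be $(E_7,2)$ or $(E_6,3)$, with $E$ simply connected. A quasitorus $F$ of $E/Z(E)$ carries a commutator form $\beta_F$ with values in $Z(E)\cong\mu_m$. The next proof is the fractional instanton argument of gauge theory (see \cite{Wi}).

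\begin{lemma}\label{l:rank}
The form $\beta_F$ has rank $0$ or $2$.
\end{lemma}

\begin{proof}
Otherwise four commuting elements of finite order define a flat bundle on the $4$-torus, for the compact adjoint group $E_c$, whose obstruction class in $H^2(-,\Z_m)$ is the reduction of $c=dt_1dt_2+dt_3dt_4$. The line bundle with Chern class $c$ induces, along a cocharacter $\varpi$ equal to plus or minus a minuscule coweight, a second bundle with the same obstruction. As $\pi_2(E_c)=0$, the two bundles agree on the $3$-skeleton. They differ by an element of $\pi_3(E_c)$, which is generated by a root subgroup $\mathrm{SU}_2$. The rational characteristic class given by $\frac12(\lambda,\lambda)$ takes the value $\pm1$ on that generator, so its values on the two bundles differ by an integer. But it vanishes on the flat bundle, and on the other it equals $\frac12(\varpi,\varpi)\int c^2=(\varpi,\varpi)$, which is $3/2$ or $4/3$.
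\end{proof}

\begin{defi}
A \emph{mark} of a $(*)$-quasitorus $Q\le\G$ is a subgroup $V\le Q$ that is (i) generated by an element of type $2A$, or (ii) generated by an element of type $3B$, or (iii) a four-group, not contained in $Q^\circ$, whose involutions all have type $2A$.
\end{defi}

\begin{prop}\label{p:marks}
The conjugacy classes of pairs $(Q,V)$ of kinds {\rm(i)}, {\rm(ii)} and {\rm(iii)} correspond bijectively to the classes of $(*)$-quasitori $F$ of $\Aut(\e_7)$, of inner ones of $\Aut(\e_6)$, and of the remaining ones of $\Aut(\e_6)$. The group $F$ is a quotient of $Q$, and the stabilizer of $V$ in $\W(Q)$ maps onto $\W(F)$. Let $\kappa$ be the order of the kernel of this map.
\begin{itemize}
\item If $V\not\subset Q^\circ$, then $F=Q/V$, and $\kappa=4$, $9$ and $24$ respectively. In kind {\rm(iii)}, $V$ is a direct factor of $Q$.
\item If $V\subset Q^\circ$, then $F=Q/T_V$, where $T_V$ is a maximal torus of the factor $\SL_m$ of $\Cent(V)$.
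\end{itemize}
\end{prop}

\begin{proof}
In each kind the subgroups $V$ form one conjugacy class of $\G$. (In kind (iii), $V$ lies in a torus, and Witt's theorem applies in $\Lambda/2\Lambda$.) The group $\Norm(V)$ maps onto $\Aut(\e_7)$ or $\Aut(\e_6)$, and we let $F$ be the image of $Q$. We show that every $(*)$-quasitorus $F$ comes from some $Q$, unique up to conjugation by the kernel of this map. This gives both the bijection and the surjectivity onto $\W(F)$.

\emph{Kinds} (i) \emph{and} (ii). Here $\Cent(V)=(E\times\SL_m)/\mu_m$. The images $F$ and $F'$ of $Q$ in $E/Z(E)$ and $\PGL_m$ satisfy $(*)$, because
$$\dim Q\le\dim F+\dim F'\le\dim\Cent(F)+\dim\Cent(F')=\dim Q.$$
Since $Q$ is abelian, their commutator forms are inverse to each other on $Q$. If $\beta_F$ is trivial, then $F'$ is a maximal torus and $Q/V=F\times F'$. Otherwise $F'$ is the Pauli group $\Z_m^2$, and $Q/V$ is the graph of a surjection $F\to F'$ matching the forms. Such a surjection exists by Lemma~\ref{l:rank}, and it is unique up to conjugation in $\PGL_m$. In this second case $V\not\subset Q^\circ$, for otherwise $\SL_m$ would be a factor of $\Cent(Q^\circ)$, against Lemma~\ref{l:levi}.

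Still in the second case, let $n\in\Norm(Q)\cap\Norm(V)$ act trivially on $F$. It preserves $\beta_F$, so it centralizes $V$, and it has an image $(g,g')\in\Cent(F)\times F'$. Lemma~\ref{l:rank}, applied to $\langle F,g\rangle$, shows that $g$ pairs trivially with the radical of $\beta_F$. So $n$ acts by $a\mapsto a\,\varepsilon(a)$ with $\varepsilon\in\Hom(F',V)$. The elements of $F'$ realize every such $\varepsilon$, whence $\kappa=m^2$.

\emph{Kind} (iii). Here $V=T_V[2]$ for the maximal torus $T_V\le T_8$ of a root subgroup $\SL_3$. We have $\Cent(V)=T_VE^+$, where $E^+=E_6\rtimes\langle\theta\rangle$ and $T_V\cap E^+=\mu_3$. Also $\Norm(V)=\Cent(V)\rtimes S_3$, where $S_3\le\SL_3^\theta$ centralizes $E^+$. The condition $V\not\subset Q^\circ$ is equivalent to $Q\not\subset\Cent(V)^\circ$, that is, to $F$ containing an outer element.

The lifts of such an element to $\Cent(V)$ invert $T_V$, so they are conjugate under $T_V$. Take one, $f$, in $E^+$. Its centralizer in the preimage of $F$ in $E^+$ is a group $\widetilde F\cong F$, and its centralizer in the preimage of $F$ in $\Cent(V)$ is $\widetilde F\times V$. So $Q=\widetilde F\times V$ is the only abelian group with image $F$ that contains $V$ and $f$. It satisfies $(*)$ if and only if $F$ does.

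Let $n$ act trivially on $F$. Modulo $S_3$, write $n=te$ with $t\in T_V$ and $e\in E^+$. Changing $e$ by an element of $\mu_3$, we may assume that it commutes with $f$, hence with $\widetilde F$. The element $t$ normalizes $Q$ if and only if $t^2\in V$, and this gives four automorphisms. So $\kappa=24$.
\end{proof}

\section{Description of the gradings on $\e_8$}

\begin{prop}\label{p:list}
Every $(*)$-quasitorus $Q$ of $\G$ is conjugate to exactly one of the groups $Q_1,\dots,Q_{20}$ constructed below.
\end{prop}

The proof occupies this section. The character groups, listed in Table~\ref{tab}, distinguish all the $Q_i$ except $Q_{18}$ and $Q_{20}$, which are separated in Subsection~\ref{s:elem}.

\subsection{Gradings by infinite groups}\label{s:inf}

Write $Q=TB$ as in Lemma~\ref{l:levi}. By Subsections~\ref{s:pauli} and \ref{s:codes}, the possibilities with $T\ne1$ are the following. We include the cocharacter lattice $\Lambda_T$ of $T$, which is the orthogonal complement of the roots of $S$, and the root system $\Phi$ formed by the nonzero weights of $T$ on $\e_8$.
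$$
\begin{array}{c|ccccccc}
&Q_1&Q_2&Q_3&Q_4&Q_5&Q_6&Q_7\\ \hline
S&1&D_4&D_6&D_7&E_6&E_7&E_7\\
\text{code or }m&&e_8&d_{12}^+&(e_7^2)^+&3&2&4\\
\Lambda_T&E_8&D_4&2A_1&\langle4\rangle&A_2&A_1&A_1\\
\Phi&E_8&F_4&BC_2&BC_1&G_2&BC_1&BC_1
\end{array}
$$

\subsection{Gradings by $\Z_3^5$, $\Z_4^3\times\Z_2^2$, $\Z_5^3$ and $\Z_6^3$}

From now on $Q$ is finite. If it contains an element of type $3A$, $4A$, $5$ or $6$, it is conjugate to $Q_{5+m}:=B(E_8,m)$ with $m=3,4,5,6$. Otherwise $Q$ is a $2$-group, since a $3$-group would have only positive traces, and its elements of order $4$ have type $4B$.

\subsection{Gradings by $\Z_4\times\Z_2^{3+r}$}\label{s:4B}

Suppose that $Q$ contains an element $x$ of type $4B$ and none of type $4A$. Then $H=\Cent(x)=(\Spin_{10}\times\SL_4)/\mu_4$, where $\mu_4$ maps onto both centers. It is the subgroup of $\Cent(x^2)$ attached to $\C^{16}=\C^{10}\oplus\wedge^2\C^4$. Let $\widetilde Q\le\Spin_{10}\times\SL_4$ be the preimage of $Q$, with commutator form $\beta$. The image of $Q$ in $\PGL_4$ is a Pauli group $\Z_4^2$ or $\Z_2^4$.

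Assume that it is $\Z_4^2$, and take $a,b$ with $\beta(a,b)$ of order $4$. On $\C^{16}$ the commutator form is $\beta^2$, of rank $2$, so the irreducible constituents of $\widetilde Q$ have dimension $2$. They are orthogonal, since $\wedge^2\C^{16}$ has no fixed vector. On each of them $a$ and $b$ anticommute, so exactly one of $a,b,ab$ is a rotation, with square $-1$, and the other two are reflections. The traces of $a^2$, $b^2$ and $(ab)^2$ on $\C^{16}$ therefore add up to $16$. By \eqref{word}, one of these involutions is not of type $2B$. Its square root has type $4A$, a contradiction.

So $\beta$ takes the values $\pm1$ and has rank $4$. The image of $\widetilde Q$ in $\Spin_{10}$ is then $\widehat C$, for a code $C$ of length $10$ that separates the coordinates and whose inner product has rank $4$. Conversely, such a code determines $Q$ up to conjugation in $H$, through an isometry from $C/(C\cap C^\perp)$ onto the Pauli group $\Z_2^4$. All squares lie in $\langle x^2\rangle$, so $Q\cong\Z_4\times\Z_2^{3+r}$ with $r=\dim(C\cap C^\perp)$.

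The code $C^\perp$ is even, contains $\one$, has dimension $6-r$, and has no word of weight $2$. So $r\in\{1,2,3\}$. Each nonzero class of $C^\perp/\one$ contains one tetrad, and two tetrads meet in two points if they are orthogonal and in one otherwise. Label the coordinates $0,\dots,9$.
\begin{itemize}
\item If $r=3$, then $C^\perp=\langle\one,1234,1256\rangle$ and $|\Aut(C)|=48\cdot24$.
\item If $r=2$, take tetrads $w,u,v$ with $w$ orthogonal to $u$ and $v$, and $|u\cap v|=1$. As $v$ also meets $u+w$ in one point, $u\cap v\subset w$. So $C^\perp=\langle\one,1234,1256,1378\rangle$, and $\Aut(C)=\Z_2^3\rtimes S_4$ permutes the pairs $56$, $78$, $90$ transitively.
\item If $r=1$, take a symplectic basis of tetrads $(w,t),(u,v)$, with $w,u,v$ as before. Then $t$ meets $1234$ once and each of $1256$, $1378$, $1490$ twice, so we may take $t=1579$. These four tetrads separate the coordinates. Hence $\Aut(C)$ is simply transitive on the symplectic bases and has order $720$.
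\end{itemize}
These three codes indeed have no word of weight $2$. We obtain $Q_{11+r}$, for $r=1,2,3$.

\subsection{Gradings by $\Z_2^k$}\label{s:elem}

Let $Q$ be an elementary abelian $2$-group. Each component of $\Gamma_Q$ is the fixed subalgebra of a hyperplane of $Q$. It is reductive and abelian, hence toral. If some component has dimension $8$, we may assume that $Q=R\times\langle\theta\rangle$ with $R\le T_8[2]$. Such a group satisfies $(*)$ if and only if $R^\perp\le\Lambda/2\Lambda$ contains no root, that is, $q(R^\perp)=0$. Witt's theorem gives five classes $Q_{15}\subset\dots\subset Q_{19}$, with $\dim R^\perp=4,\dots,0$.

Let $Q_{20}$ be the image in $\G$ of $\widehat C$, for $C=e_8\oplus e_8$. It is the product $BB'$ of the isolated subgroups of two commuting copies of $\Spin_8$, which share their center $Z\cong\Z_2^2$. The algebra $\e_8$ is the sum of two copies of $\so_8$ and three modules $\C^8\otimes\C^8$. From this, the characters that are nontrivial on $Z$ have multiplicity $1$, the nontrivial characters of $Q_{20}/B$ and of $Q_{20}/B'$ have multiplicity $4$, and no other occurs. In particular, $Q_{20}$ is not conjugate to a subgroup of $Q_{19}$.

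By Adams' theorem \cite{Ad}, $\G$ has exactly two classes of maximal elementary abelian $2$-subgroups, of ranks $9$ and $8$. They must be those of $Q_{19}$ and $Q_{20}$. A $(*)$-subgroup of $Q_{19}$ is not contained in $T_8$, so it has a component of dimension $8$. A proper $(*)$-subgroup of $Q_{20}$ is killed by a nontrivial character of multiplicity $0$. That character is the product of two characters of multiplicity $4$, whose components merge into one of dimension $8$. This proves Proposition~\ref{p:list}.

\section{Computing the Weyl groups}

We prove for each $Q_i$ that an automorphism $\varphi$ preserving $\chi$ and $\omega$ lies in $\W(Q_i)$. We regard $\varphi$ as an embedding into $\G$, and compose it with conjugations until it becomes the inclusion. For $B\le S$, we write $\W_S(B)$ for the group induced on $B$ by its normalizer in $S$.

\subsection{Weyl groups of the Pauli models}

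\begin{prop}\label{p:Wpauli}
Let $B=B(S,m)$. Then $\W_S(B)$ consists of the automorphisms of $B$ that fix $Z(S)$ pointwise and preserve $\omega$, the character of $\Lie S$ and, for $S=E_7$, the character of the $56$-dimensional module. It is transitive on the elements of $B$ conjugate to $x$, and the stabilizer of $x$ maps onto $\Sp(P)$.

If $P=\Z_m^2$, it is the group of all the automorphisms that fix $Z(S)$ and have determinant $1$ on $B/Z(S)=\Z_m^3$. In the rows $(E_7,2)$, $(E_8,3)$ and $(E_8,4)$, its order is $128\,|\Sp_6(\Z_2)|$, $162\,|\Sp_4(\Z_3)|$ and $2^{18}3^2$.
\end{prop}

\begin{proof}
Let $\varphi$ be such an automorphism. The vertex $x$ is determined by its order modulo $Z(S)$ and its adjoint trace, so we may assume $\varphi(x)=x$. Then $\varphi$ fixes $Z(H)$ and preserves $\beta$. After conjugating in each $\SL_{n_i}$, we have $\varphi(b)=\varepsilon(b)b$ with $\varepsilon\in\Hom(P,Z(H))$. Conjugation by the $i$th Pauli group realizes every $\varepsilon$ coming from a homomorphism $P\to\mu_{n_i}$ that kills the radical of $\beta^{e_i}$.

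If $P=\Z_m^2$, every $\varepsilon$ is realized, because $P$ is a free $\Z_m$-module and the centers of the factors $\SL_m$ generate $Z(H)$. In the other three rows $\varphi$ preserves the character of $Y$, so $\varepsilon(b)=1$ whenever $b$ has nonzero trace on $Y$. By \eqref{traces}, $\varepsilon=1$ in the rows $(E_7,2)$ and $(E_8,3)$. In the row $(E_8,4)$, $\varepsilon$ kills $P[2]$; there are four such homomorphisms, and the factor $\SL_2$ realizes them.

Transitivity follows from the uniqueness in Lemma~\ref{l:pauli}, and surjectivity onto $\Sp(P)$ from the uniqueness of Pauli embeddings. If $P=\Z_m^2$, every element of order $m$ modulo $Z(S)$ is conjugate to $x$. We have just shown that its stabilizer in $\W_S(B)$ is its stabilizer in the group of the statement. These stabilizers generate that group, which is also transitive on such elements, so the two groups coincide.

In the rows $(E_7,2)$ and $(E_8,3)$, \eqref{traces} gives $128$ and $162$ conjugates of $x$. In the row $(E_8,4)$ it gives $16$ involutions of type $2A$ and $15$ of type $2B$. Since the traces add up to zero, there are $128$ elements of type $4A$. The group $P[2]$ has $16$ nondegenerate planes, each an orthogonal summand of $P$. So $\Sp(P)$ is transitive on them and has order $16\cdot6\cdot48$. The total order is $128\cdot4\cdot4608=2^{18}3^2$.
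\end{proof}

\begin{rem}
The groups $\W(Q_8)$ and $\W(Q_9)$ can be written in coordinates. By \cite[\S11]{BFM}, $\omega$ is the exponential of the Chern--Simons invariant of a flat bundle on the $3$-torus, so it is alternating and trilinear on an abelian group. (This is used only in the present remark.)

In $Q_8$, the elements of type $3B$ and the identity form a complement $P$ of $\langle x\rangle$. The form $\omega$ is trivial on $P$, being invariant under $-1\in\Sp(P)$. So $\W(Q_8)$ consists of the maps that act on $P$ as a similitude of multiplier $c=\pm1$ and send $x$ into $x^cP$.

In $Q_9$, let $v,v'$ be involutions of type $2A$ lifting a basis of a nondegenerate plane of $P[2]$, and let $a,b$ lift a basis of its orthogonal complement. Multiplying $a$ or $b$ by $x$, we get $\omega(a,v,v')=\omega(b,v,v')=1$. Invariance under the isometries of the plane gives $\omega(a,b,v)=\omega(a,b,v')=1$. So the only nontrivial values on the basis are $\omega(x,a,b)=\pm i$ and $\omega(x,v,v')=-1$.
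\end{rem}

\subsection{Weyl groups of the gradings by infinite groups}

Each weight $u$ of $Q$ on $\e_8$ that is nontrivial on $T$ has a coroot $u^\vee\colon\C^\times\to T$. The reflection $s_u(a)=a\,u^\vee(u(a))^{-1}$ belongs to $\W(Q)$ \cite[\S3.1]{YuT}.

\begin{prop}\label{p:Winf}
For $i\le7$, $\W(Q_i)$ is the group of automorphisms preserving $\chi$ and $\omega$. It is generated by $\W_S(B)$ and the reflections, and it is an extension of the Weyl group of $\Phi$ by $\W_S(B)$.
\end{prop}

\begin{proof}
Let $\varphi$ preserve $\chi$ and $\omega$. It permutes $\Phi$, and every automorphism of $\Phi$ lies in its Weyl group. After composing with reflections, $\varphi$ is the identity on $T$. It then preserves the character of $Q$ on each weight space of $T$.

The subgroup $B$ is the common kernel of the characters of $M$, which form the lattice $\Lambda_T$. If $S\ne D_7$, this lattice is spanned by roots orthogonal to those of $S$, whose $T$-weight spaces have dimension one. If $S=D_7$, its generator restricts to the square of any weight of $Q$ on one of the $14$-dimensional weight spaces of $T$. In both cases $\varphi(B)=B$.

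Now $\varphi|_B$ fixes $Z(S)\subset T$ and preserves the character of $\Lie S$. It also preserves that of $\C^{2n}$ if $S=\Spin_{2n}$, and that of the $56$-dimensional module if $S=E_7$, since these are weight spaces of $T$. By Lemma~\ref{l:spin} or Proposition~\ref{p:Wpauli}, it is induced by an element of $S$, and $S$ centralizes $T$.
\end{proof}

\subsection{Weyl groups of the $\Z_4\times\Z_2^{3+r}$-gradings}

\begin{prop}\label{p:W4B}
For $r=1,2,3$, $\W(Q_{11+r})$ is the group of automorphisms preserving $\chi$ and $\omega$. It is transitive on the elements of order $4$, and its order is $2^{7+2r}|\Aut(C)|$.
\end{prop}

\begin{proof}
We may assume $\varphi(x)=x$. As in Subsection~\ref{s:pauli}, $\omega(x,\cdot,\cdot)$ determines $\beta$, so we may also assume that $\varphi$ does not change the projection to $\PGL_4$. Then $\varphi$ lifts uniquely to a homomorphism $\widetilde Q\to\Spin_{10}\times\SL_4$ that does not change the second component. This lift fixes the center. It preserves the character of the $(-1)$-eigenspace $\C^{10}\otimes\wedge^2\C^4$ of $x$. The traces of $\widetilde Q$ on $\wedge^2\C^4$ are $\pm2$ or $\pm6$, so it preserves the character of $\C^{10}$, and Lemma~\ref{l:spin} applies.

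The classification in Subsection~\ref{s:4B} holds for any of the $2^{4+r}$ elements of order $4$, which gives transitivity. The stabilizer of $x$ maps onto $\Aut(C)$. An element of the kernel is induced by a diagonal element of $\Spin_{10}$ and a Pauli matrix, so the kernel is the group of $2^{3+r}$ sign changes.
\end{proof}

In $\Cent(x^2)$, the group $Q_{11+r}$ is the image of $\widehat C_{16}$, for a self-orthogonal code $C_{16}$ of length $16$ and dimension $5+r$ that separates the coordinates. Since $x^2$ is the only nontrivial square, the whole Weyl group is induced by $\Aut(C_{16})$ and the sign changes.

\subsection{Weyl groups of the $\Z_2^k$-gradings}

The groups in the next result are known \cite{Yu2,DEK}; we include a short proof.

\begin{prop}\label{p:Welem}
For $i\ge15$, $\W(Q_i)$ is the group of automorphisms preserving $\chi$. For $i=15,\dots,19$, its order is $c\,|R|\,|\mathrm O(R,q)|$, with $c=31,3,1,1,1$. For $i=20$, it is $2^{12}\cdot6\cdot2\cdot168^2$.
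\end{prop}

\begin{proof}
Let $Q=R\times\langle\theta\rangle$. The fixed subalgebra of $\varphi(R)$ has dimension $8$, so we may assume that $\varphi(R)\le T_8$ and $\varphi(\theta)\in T_8\theta$. Then $\varphi|_R$ preserves $q$. By Witt's theorem we may assume that it is the identity, and a conjugation by $T_8$ gives $\varphi(\theta)=\theta$. The stabilizer of $R$ thus has order $|R|\,|\mathrm O(R,q)|$. Its index $c$ is the number of hyperplanes with fixed subalgebra of dimension $8$. Averaging $\chi$ shows that these are the hyperplanes containing all the elements of type $2A$. Those elements span a subgroup of codimension $5,2,1,1,1$.

By \eqref{word}, the elements of type $2A$ in $Q_{20}$ form the set $(B\cup B')\setminus Z$. So $\varphi$ preserves $Z$ and $\{B,B'\}$. Conversely, each $\Spin_8$ induces all the $2^6\cdot168$ automorphisms of its isolated subgroup that fix $Z$. The normalizer of $\Spin_8\cdot\Spin_8$ exchanges the factors, and the stabilizer of a factor induces $\GL(Z)$ by triality. By the uniqueness of $B$ and $B'$, these symmetries can be chosen to normalize $Q_{20}$.
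\end{proof}

\subsection{Weyl groups of the gradings on $\e_7$ and $\e_6$}

By Proposition~\ref{p:marks}, each orbit of $\W(Q_i)$ on marks, of length $N$, gives one class $F$, and $|\W(F)|=|\W(Q_i)|/N\kappa$.

\begin{prop}\label{p:orbits}
The orbits have the lengths $N$ shown in Table~\ref{tab}. For marks contained in $Q_i^\circ$, we have $\kappa=2$ in kind {\rm(i)} and $\kappa=6$ in kind {\rm(ii)}, with four exceptions: $\kappa=4,4,16$ for $Q_3,Q_6,Q_7$, and $\kappa=324$ for kind {\rm(ii)} in $Q_5$.
\end{prop}

\begin{proof}
\emph{Marks inside $T=Q_i^\circ$.} We read them from $q$ on $\Lambda_T$ modulo $2$ and $3$. Those of kind (i) correspond to the pairs of opposite roots in $\Lambda_T$, and those of kind (ii) to its subsystems of type $A_2$. The Weyl group of $\Phi$ is transitive on both.

An element acting trivially on $Q_i/T_V$ acts on $T$ as a product of reflections $s_u$ with coroots in $T_V$, and these reflections are trivial on $Q_i/T_V$. On $T$ they generate a group of order $2$ in kind (i) and of order $6$ in kind (ii), except for $Q_5$, where the latter order is $12$. It remains to count the elements of $\W_S(B)$ that are trivial on $B/(B\cap T_V)$. We have $B\cap T_V=V\cap Z(S)$, which is nontrivial only in the four exceptional cases. There the candidates are the maps $b\mapsto\varepsilon(b)b$ with $\varepsilon\in\Hom(B/Z(S),V)$.

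For $Q_5$ and $Q_7$, all $27$ and $8$ candidates occur, by Proposition~\ref{p:Wpauli}. For $Q_3$, the generator of $V$ acts as $-1$ on $\C^{12}$, so $\varepsilon$ must kill the words of weight other than $6$. They form a subcode of index $2$, and the nontrivial $\varepsilon$ occurs by Lemma~\ref{l:spin}. For $Q_6$, \eqref{traces} forces $\varepsilon$ to kill $B[2]$, so the only nontrivial candidate is inversion. It occurs, because it preserves the characters and satisfies $\omega(x^{-1},a^{-1},b^{-1})=\omega(x,a,b)$, which is all that the proof of Proposition~\ref{p:Wpauli} uses.

\smallskip
We turn to the marks not contained in $Q_i^\circ$.

\emph{The groups $Q_2$, $Q_3$, $Q_4$, $Q_{14}$ and $Q_{20}$.} For the first three, $T$ comes from a maximal torus of $\Spin_{16-2n}$. In all five cases, an involution that is not in $T$ and not central in the half-spin group is given by a word of length $16$. By \eqref{word}, it has type $2A$ if and only if that word or its complement is a tetrad. Since the codes have minimum weight $4$, these involutions are the $\pm e_I$ with $I$ a tetrad of the code. So there are two marks of kind (i) per tetrad and four of kind (iii) per triangle. For $Q_{14}$ the code $C_{16}$ is self-dual and not doubly even, so it is $(d_8^2)^+$. By Subsection~\ref{s:codes}, each kind forms one orbit.

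\emph{The group $Q_5$.} An element $b\in B\setminus Z(S)$ has order $3$, trace $-3$ on $\e_6$, and trace $0$ on the $27$-dimensional modules. For $t\in T$, it follows that $\chi(bt)+3$ is the trace of $t$ on $\mathfrak{sl}_3$. So the elements of type $3B$ outside $T$ are the $78$ elements of $B\setminus Z(S)$, and they form one orbit.

\emph{The groups $Q_6$ and $Q_7$.} We use $\e_8=\e_7\oplus\mathfrak{sl}_2\oplus(\C^{56}\otimes\C^2)$. By \eqref{traces}, the involutions of type $2A$ in $Q_6\setminus T$ are the elements of $B$ with $s=-1$, one over each of the $63$ nontrivial elements of $P$. Two of them generate a mark if and only if $\beta$ is nontrivial on them. So the marks of kind (iii) correspond to the $336$ nondegenerate planes of $P$. The group $\Sp(P)$ is transitive in both cases.

In $Q_7$, each of the $7$ involutions of $B/Z(S)$ has centralizer of type $D_6A_1$. Its two lifts to $B$ are involutions with $\chi=8\pm16$, so exactly one has type $2A$. These form one orbit. There is no mark of kind (iii): it would be a direct factor, while every involution of $Q_7$ is a square.

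\emph{The groups $Q_8,\dots,Q_{11}$.} By \eqref{traces}, $Q_8$ has one element of type $3B$ over each nontrivial element of $P$, which gives one orbit of $40$ marks. In $Q_9$, the involutions of type $2A$ are $x^2$ and one element, with $s=-1$, over each involution of $P$. Four of them are squares of elements of type $4A$, and they form one orbit. The other $12$ lie over $P[2]\setminus2P$, on which $\Sp(P)$ is transitive. As for $Q_6$, the marks of kind (iii) correspond to the $16$ nondegenerate planes of $P[2]$. The group $Q_{10}$ has no marks. In $Q_{11}$, all the subgroups of order $2$, $3$ and $4$ are marks, and $\SL_3(\Z_6)$ is transitive on each kind.

\emph{The groups $Q_{15},\dots,Q_{19}$.} The marks are the nonsingular vectors and the anisotropic planes of $(R,q)$. The hyperbolic spaces $R/R^\perp$ have $0,1,6,28,120$ such vectors and $0,0,2,56,1120$ such planes. These numbers must be multiplied by $|R^\perp|$ and $|R^\perp|^2$. Witt's theorem gives transitivity.

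\emph{The groups $Q_{12}$ and $Q_{13}$.} Since $\chi$ vanishes on the elements of order $4$, the subgroups $Q_{12}[2]$ and $Q_{13}[2]$ satisfy $(*)$. They are conjugate to $Q_{15}$ and $Q_{16}$. So the only marks are $8$ involutions in $Q_{13}$, coming from four tetrads of $C_{16}$. One of these is $1234$, and the others extend the words $56$, $78$, $90$ of $C$, which $\Aut(C)$ permutes transitively. The word of $x$ is constant on $1234$. If $\W(Q_{13})$ fixed this tetrad, then by transitivity the word of every element of order $4$ would be constant on it. This is impossible, because these elements generate $Q_{13}$ and $C_{16}$ separates the coordinates. So there is one orbit.
\end{proof}

\begin{table}[ht]
\centering\scriptsize
\setlength{\arraycolsep}{3pt}\renewcommand{\arraystretch}{1.3}
\makebox[\textwidth]{$
\begin{array}{|r|ll|rll|rll|}\hline
&\multicolumn{2}{c|}{\e_8}&\multicolumn{3}{c|}{\e_7}&\multicolumn{3}{c|}{\e_6}\\
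i&U&|\W|&N&U&|\W|&N&U&|\W|\\ \hline\hline
1&\Z^8&2^{14}3^55^27&120&\Z^7&2^{10}3^45\cdot7&1120'&\Z^6&2^83^45\\ \hline
2&\Z^4\Z_2^3&2^{16}3^37&12&\Z^3\Z_2^3&2^{13}3^27&16'&\Z^2\Z_2^3&2^{11}3^27\\
&&&28&\Z^4\Z_2^2&2^{12}3^3&112&\Z^4\Z_2&2^93^2\\ \hline
3&\Z^2\Z_2^5&2^{17}3^25&2&\Z\Z_2^5\ \dagger&2^{14}3^25&80&\Z^2\Z_2^3&2^{10}3\\
&&&30&\Z^2\Z_2^4&2^{14}3&&&\\ \hline
4&\Z\Z_2^6&2^{14}3^27^2&28&\Z\Z_2^5&2^{10}3^27&56&\Z\Z_2^4&2^83\cdot7\\ \hline
5&\Z^2\Z_3^3&2^63^713&3&\Z\Z_3^3&2^53^613&1'&\Z_3^3\ \dagger&2^43^313\\
&&&&&&39'&\Z^2\Z_3^2&2^63^4\\ \hline
6&\Z\Z_2^7&2^{17}3^45\cdot7&1&\Z_2^7\ \dagger&2^{15}3^45\cdot7&336&\Z\Z_2^5&2^{10}3^25\\
&&&63&\Z\Z_2^6&2^{15}3^25&&&\\ \hline
7&\Z\Z_4^3&2^{15}3\cdot7&1&\Z_4^3\ \dagger&2^{11}3\cdot7&&&\\
&&&7&\Z\Z_4^2\Z_2&2^{13}3&&&\\ \hline
8&\Z_3^5&2^83^85&&&&40'&\Z_3^4&2^53^6\\ \hline
9&\Z_4^3\Z_2^2&2^{18}3^2&4&\Z_4^2\Z_2^3&2^{14}3^2&16&\Z_4^3&2^{11}3\\
&&&12&\Z_4^3\Z_2&2^{14}3&&&\\ \hline
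10&\Z_5^3&2^53\cdot5^331&&&&&&\\ \hline
11&\Z_6^3&2^73^47\cdot13&7&\Z_2^2\Z_3^3&2^53^413&13'&\Z_2^3\Z_3^2&2^73^27\\
&&&&&&7&\Z_2\Z_3^3&2^43^313\\ \hline
12&\Z_4\Z_2^4\ \dagger&2^{13}3^25&&&&&&\\
13&\Z_4\Z_2^5\ \dagger&2^{17}3&8&\Z_4\Z_2^4\ \dagger&2^{12}3&&&\\
14&\Z_4\Z_2^6&2^{20}3^2&24&\Z_4\Z_2^5&2^{15}3&32&\Z_4\Z_2^4&2^{12}3\\ \hline
15&\Z_2^5\ \dagger&2^{10}3^25\cdot7\cdot31&&&&&&\\
16&\Z_2^6\ \dagger&2^{15}3^27&8&\Z_2^5\ \dagger&2^{10}3^27&&&\\
17&\Z_2^7\ \dagger&2^{18}3^3&24&\Z_2^6\ \dagger&2^{13}3^2&32&\Z_2^5\ \dagger&2^{10}3^2\\
18&\Z_2^8\ \dagger&2^{20}3^25\cdot7&56&\Z_2^7\ \dagger&2^{15}3^25&224&\Z_2^6\ \dagger&2^{12}3\cdot5\\
19&\Z_2^9&2^{21}3^55^27&120&\Z_2^8&2^{16}3^45\cdot7&1120&\Z_2^7&2^{13}3^45\\ \hline
20&\Z_2^8&2^{20}3^37^2&56&\Z_2^7&2^{15}3^37&224&\Z_2^6&2^{12}3^27\\ \hline
\end{array}$}
\medskip
\caption{The $(*)$-quasitori, with their character groups $U$ (juxtaposition denotes direct product) and the orders of their Weyl groups. $N$ is the length of the orbit of marks in $Q_i$, primed for kind (ii). A dagger indicates a quasitorus that is not maximal.}\label{tab}
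\end{table}

\begin{rem}\label{r:ADG}
The six gradings of \cite{ADG} are the entries of positive rank for $\e_6$ in rows $2$ to $6$. Five of the orders agree with that paper. For the inner $\Z^2\times\Z_2^3$-grading, the order given there is half the correct one. The dihedral group of order $6$ must be replaced by that of order $12$, as in \cite{YuE}; the missing symmetry is the transposition of the Jordan algebra of $3\times3$ matrices.

It is conjectured in \cite{ADG} that two elements of a maximal quasitorus that are conjugate in $\Aut(L)$ are conjugate under its Weyl group. This is false, since $Q_2$ has involutions of type $2A$ both inside and outside its identity component. It fails for $\e_6$ too: in the notation of \cite[\S5.5]{ADG}, $f_{-1}$ and $\widetilde f_{12}$ are conjugate, and only the first lies in the identity component. By Proposition~\ref{p:red}, the statement is true for two tuples of elements of $Q$ if each of them generates $Q/Q^\circ$.
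\end{rem}

We can now collect our results.

\begin{theo}\label{main}
Let $L$ be the simple Lie algebra of type $E_6$, $E_7$ or $E_8$ over an algebraically closed field of characteristic $p\ge0$.
\begin{itemize}
\item[i)] The conjugacy classes of $(*)$-quasitori $Q$ of $\Aut(L)$ are the entries of Table~\ref{tab} whose group $U=\X(Q)$ has no $p$-torsion. For $p=0$ there are $17$, $21$ and $20$ of them. The subgroups $\W(Q)\le\Aut(U)$ do not depend on the field, and have the orders shown.
\item[ii)] For $\e_8$, the Weyl group in row $i$ is the group of all the automorphisms of the complex quasitorus $Q_i$ that preserve $\chi$ and $\omega$. For $\e_7$ and $\e_6$, it is the group induced on the quotient $F$ of $Q_i$ by those that also preserve the mark.
\item[iii)] For every abelian group $G$, the map $\alpha\mapsto{}^\alpha\Gamma_Q$ induces a bijection from
$$\bigsqcup_Q\ \{\alpha\in\Hom(\X(Q),G)\mid\alpha\text{ is injective on torsion}\}\big/\W(Q)$$
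onto the set of isomorphism classes of $G$-gradings on $L$, where $Q$ runs over the classes in {\rm i)}.
\item[iv)] If a grading, taken over its universal group, corresponds to $(Q,\alpha)$, then its Weyl group is the group induced on $\X(Q)/\ker\alpha$ by the stabilizer of $\ker\alpha$ in $\W(Q)$.
\item[v)] The fine gradings on $L$ correspond to the classes in {\rm i)} without a dagger. Their numbers for $(E_6,E_7,E_8)$ are $(3,2,4)$ if $p=2$, $(10,12,11)$ if $p=3$, $(14,14,13)$ if $p=5$, and $(14,14,14)$ otherwise.
\end{itemize}
\end{theo}

\begin{proof}
Over $\C$, parts i) and ii) follow from Propositions~\ref{p:marks} and \ref{p:list} and the propositions of this section. Proposition~\ref{p:char} transfers them to any field, and Proposition~\ref{p:red} gives iii) and iv).

For v), the torsion of an entry with a dagger is an $\ell$-group, with $\ell=2$ or $3$. We claim that, over $\C$, it has index $\ell$ in a larger quasitorus. We have $Q_{15}\subset\dots\subset Q_{19}$, and adding to $C$ a word of $C^\perp\setminus C$ gives $Q_{12}\subset Q_{13}\subset Q_{14}$. A mark of the smaller group is a mark of the larger one, which proves the claim in these rows. The other four entries are the exceptions in Proposition~\ref{p:orbits}. There we found an element of order $\ell$ in $\W_S(B)$ acting trivially on $F$, so $\ell$ divides $|\Cent(F)/F|$, and the claim follows.

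Fourteen entries remain for each algebra. As there are fourteen fine gradings over $\C$ (\cite{DV,YuE}; see \cite{DEK}), all of them are maximal. Proposition~\ref{p:char} preserves inclusions, and the enlargements above introduce no new prime, so the same entries are the maximal ones in characteristic $p$.
\end{proof}

\end{document}
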